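\documentclass[oneside,11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage{geometry,enumitem}
\usepackage[ruled,lined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sh}{\operatorname{sh}}
\newcommand{\car}{\operatorname{Carleson}}
\newcommand{\Split}{\operatorname{Split}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Sharp splitting theorems for sparse collections}
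\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how small the Carleson constant can be made by partitioning a collection of sets into $m$ pieces.
For arbitrary sets we determine the answer up to the factor $2m/(m+1)$, which is best possible.
This removes the geometric hypothesis from a structure theorem of Rey.
We also show that his hypothesis is necessary if the number of pieces is to be linear in the Carleson constant.

For axis-parallel rectangles in $\mathbb{R}^d$ with Carleson constant $\Lambda$, a greedy algorithm finds $m$ pieces with constant at most $1+C^d(\Lambda-1)/m$.
The dependence on $\Lambda$ and $m$ is optimal for every $d\geq2$, and the growth in $d$ must be exponential.
The same algorithm approximates $\Lambda-1$ up to a dimensional factor in quadratic time.
\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}

Let $\cE$ be a finite collection of sets of positive and finite measure in a measure space $(X,\mu)$.
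As in \cite{Rey}, a collection may list the same set several times, and the copies count as different members.
For $\cF\subseteq\cE$, the \emph{shadow} and the \emph{height function} are
\[
  \sh(\cF)=\bigcup_{R\in\cF}R,\qquad h_\cF=\sum_{R\in\cF}\ind_R ,
\]
and the Carleson constant of $\cE$ is
\begin{equation}\label{def:car}
  \|\cE\|_{\car}=\max_{\emptyset\neq\cF\subseteq\cE}\frac{\int h_\cF\,d\mu}{\mu(\sh(\cF))}.
\end{equation}
The collection is \emph{$\gamma$-sparse} if there are functions $\varphi_R\geq0$, vanishing outside $R$, with
\[
  \int\varphi_R\,d\mu\geq\gamma\mu(R)\quad\text{for all }R\in\cE,
  \qquad\sum_{R\in\cE}\varphi_R\leq1 .
\]
Summing over $R\in\cF$ shows that in this case $\|\cE\|_{\car}\leq\gamma^{-1}$.
H\"anninen \cite{Hanninen} proved the converse, building on work of Dor \cite{Dor}.
Rey \cite{Rey} gave greedy algorithms that approximate the Carleson constant and construct the functions $\varphi_R$.
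Honig and Lorist \cite{HL} later solved both of these problems exactly, using submodular minimization and network flows.

Our subject is the structure theorem that Rey obtained from his algorithm.
It concerns the quantity
\[
  \Split_m(\cE)=\min_{\cE=\cE_1\sqcup\dots\sqcup\cE_m}\ \max_i\|\cE_i\|_{\car},
\]
where empty pieces are allowed and ignored.
Write $\Lambda=\|\cE\|_{\car}$.
For families of dyadic cubes, Lerner and Nazarov \cite[Lemma 6.6]{LN} used the tree structure to prove
\begin{equation}\label{eq:LN}
  \Split_m(\cE)\leq1+\frac{\Lambda-1}{m}.
\end{equation}
Rey replaced the tree structure with a Tauberian condition on the maximal operator
$\cM_\cE f=\max_{R\in\cE}\ind_R\,\mu(R)^{-1}\int_R|f|\,d\mu$.
He assumed that, for some $0<\eta<1$,
\begin{equation}\label{eq:taub}
  \mu(\{\cM_\cE\ind_U>\eta\})\leq M\mu(U)\qquad\text{for all measurable }U,
\end{equation}
and showed \cite[Theorem 4.1]{Rey} that for $0<\gamma<1-\eta$ one can then partition $\cE$ into at most
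\begin{equation}\label{eq:rey}
  1+\frac{2(1-\eta)M\Lambda}{1-\eta-\gamma}
\end{equation}
subcollections that are $\gamma$-sparse.
He also showed that in general no number of pieces depending only on $\Lambda$ is enough \cite[Theorem B]{Rey}.
To our knowledge these are the best results available beyond dyadic cubes.

The Carleson constant alone therefore does not decide how well a collection splits.
To see what does, note that a point $x$ lies in at most $\min(h_\cF(x),m)$ of the shadows of $m$ pieces of $\cF$.
This suggests the \emph{truncated Carleson constant}
\[
  \|\cE\|_{\car,m}=\max_{\emptyset\neq\cF\subseteq\cE}\frac{\int h_\cF\,d\mu}{\int\min(h_\cF,m)\,d\mu},
\]
which for $m=1$ is \eqref{def:car}.
Our main result is that, up to a factor smaller than $2$, there is no other obstruction.
It may be viewed as an approximate analogue of Edmonds' matroid partition theorem \cite{Edmonds}.

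\begin{TheoremLetter}\label{thm:A}
For every collection $\cE$ in any measure space and every integer $m\geq1$,
\[
  \|\cE\|_{\car,m}\leq\Split_m(\cE)\leq\frac{2m}{m+1}\|\cE\|_{\car,m}.
\]
For every $m$, each inequality is an equality for some collection of subsets of $\mathbb{R}$.
\end{TheoremLetter}

Under \eqref{eq:taub} the truncated constants are easy to estimate.
This gives a version of Rey's theorem for every number of pieces, which also has a converse.

\begin{TheoremLetter}\label{thm:B}
\begin{enumerate}[label=(\roman*)]
\item If $\cE$ satisfies \eqref{eq:taub} and $\Lambda=\|\cE\|_{\car}$, then for every $m\geq1$
\[
  \Split_m(\cE)\leq\frac1{1-\eta}+\frac{M\Lambda}{m}.
\]
\item Let $\cB$ be a family of sets of positive and finite measure, and let $0<\gamma\leq1$.
Suppose that every collection $\cE$ of sets from $\cB$, with repetitions allowed, can be partitioned into at most $K\|\cE\|_{\car}$ subcollections that are $\gamma$-sparse.
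Then, for every $\eta\in(1-\gamma,1)$, all these collections satisfy \eqref{eq:taub} with $M=K/(\gamma+\eta-1)$.
\end{enumerate}
\end{TheoremLetter}

By (i), the factor $2$ in \eqref{eq:rey} can be replaced by $\gamma$.
By (ii), the range of $\gamma$ is the correct one; see Remark \ref{rem:threshold}.

The main application in \cite{Rey} is to axis-parallel rectangles in $\mathbb{R}^d$ with the Lebesgue measure, which we simply call \emph{rectangles}.
For them the best uniform constant in \eqref{eq:taub} has order $\eta^{-1}\log^{d-1}(1/\eta)$ as $\eta\to0$.
So, to make the pieces $(1-\varepsilon)$-sparse, the bound \eqref{eq:rey} asks for about $\Lambda\varepsilon^{-2}\log^{d-1}(1/\varepsilon)$ of them.
We show that the right number for $d\geq2$ has order $1+(\Lambda-1)/\varepsilon$.

\begin{TheoremLetter}\label{thm:C}
Let $\cE$ be a collection of rectangles in $\mathbb{R}^d$ and let $\Lambda=\|\cE\|_{\car}$. For every $m\geq1$,
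\begin{equation}\label{eq:C}
  \Split_m(\cE)\leq1+2^{10d+8}\,\frac{\Lambda-1}{m}.
\end{equation}
This estimate is sharp in the following two senses.
\begin{enumerate}[label=(\roman*)]
\item For all $d\geq2$, $\Lambda>1$ and $m\geq1$ there is a collection of distinct dyadic rectangles in $\mathbb{R}^d$ with $\|\cE\|_{\car}\leq\Lambda$ and $\Split_m(\cE)\geq1+2^{-28}(\Lambda-1)/m$.
\item The constant $2^{10d+8}$ cannot be replaced by one smaller than $\frac18(1.02)^d$.
\end{enumerate}
\end{TheoremLetter}

Thus \eqref{eq:LN} extends to any number of parameters.
Part (i) is a multi-parameter phenomenon: for dyadic cubes, $\Split_m(\cE)-1$ decays exponentially in $m$ (Remark \ref{rem:cubes}).

Behind Theorem \ref{thm:C} is the fact that the Carleson constant of a collection of rectangles can be read off from pairwise intersections. Set
\[
  \Theta(\cE)=\max_{\emptyset\neq\cF\subseteq\cE}\frac{P(\cF)}{\int h_\cF\,d\mu},
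  \qquad
  P(\cF)=\sum_{\substack{R,S\in\cF\\R\neq S}}\mu(R\cap S)=\int h_\cF(h_\cF-1)\,d\mu .
\]

\begin{TheoremLetter}\label{thm:D}
Let $\cE$ be a collection of $n$ rectangles in $\mathbb{R}^d$ and let $\Lambda=\|\cE\|_{\car}$. Then
\begin{equation}\label{eq:D}
  \Lambda-1\leq\Theta(\cE)\leq2^{10d+7}(\Lambda-1).
\end{equation}
A greedy algorithm using $\mathcal{O}(dn^2)$ arithmetic operations finds a number $A$ with
$2^{-10d-7}A\leq\Lambda-1\leq2A$, and a partition that satisfies the bound in \eqref{eq:C}.
\end{TheoremLetter}

For comparison, \cite[Corollary 3.3]{Rey} approximates $\Lambda$ rather than $\Lambda-1$, and needs the level sets of height functions.
The algorithm in \cite{HL} is exact, and measures $\mathcal{O}(n^4\log n)$ unions.
The weaker estimate $\Theta(\cE)\lesssim_d\Lambda$ is a standard consequence of the strong maximal theorem; compare the Gram matrix bound in \cite{ReyAntichain}, and see \cite{OR} for finer results on pairwise intersections of planar dyadic rectangles.
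The new part of \eqref{eq:D} is the linear vanishing as $\Lambda\to1$.

In section \ref{section:general} we prove Theorem \ref{thm:A} with a local search algorithm.
Section \ref{section:maximal} is about condition \eqref{eq:taub} and contains the proof of Theorem \ref{thm:B}.

In section \ref{section:rect} we describe the greedy algorithm and prove Theorem \ref{thm:D} together with \eqref{eq:C}.
The examples that complete Theorem \ref{thm:C} are in section \ref{section:examples}.

\section{Breaking up general collections}\label{section:general}

The construction has two steps.
We first shrink the sets until they have bounded overlap, and then let each of them move to the piece where it is least crowded.
The first step uses the network of \cite{HL} with different capacities.
Let $\nu$ be the product of $\mu$ and the Lebesgue measure on $\sh(\cE)\times[0,1)$.

\begin{lemma}\label{lem:flow}
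Let $N\geq1$ be an integer and let $\gamma=\|\cE\|_{\car,N}^{-1}$.
There are sets $E(R)\subseteq R\times[0,1)$ such that
\[
  \nu(E(R))=\gamma\mu(R)\quad\text{for all }R\in\cE,
  \qquad\sum_{R\in\cE}\ind_{E(R)}\leq N .
\]
\end{lemma}

\begin{proof}
The members of $\cE$ cut $\sh(\cE)$ into finitely many atoms, of which we keep those with positive measure.
Form a network with a source, a sink, one vertex for each member $R$, and one for each atom $Q$.
Join the source to $R$ with capacity $\gamma\mu(R)$, join $R$ to each $Q\subseteq R$ with capacity $\mu(Q)$, and join $Q$ to the sink with capacity $N\mu(Q)$.

Consider a cut, and let $\cF$ consist of the members on the side of the source.
An atom $Q$ contributes $N\mu(Q)$ to the capacity of the cut if it lies on that side, and $\int_Qh_\cF\,d\mu$ otherwise.
The capacity is therefore at least
\[
  \gamma\sum_{R\notin\cF}\mu(R)+\int\min(h_\cF,N)\,d\mu\geq\gamma\sum_{R\in\cE}\mu(R).
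\]
By the max-flow min-cut theorem, some flow saturates all the edges leaving the source.
On each $Q\subseteq R$ let $\psi_R$ be the flow from $R$ to $Q$ divided by $\mu(Q)$, and let $\psi_R=0$ elsewhere. Then
\[
  0\leq\psi_R\leq\ind_R,\qquad\int\psi_R\,d\mu=\gamma\mu(R),\qquad\sum_R\psi_R\leq N .
\]

To turn these functions into sets we use the wrap-around rule from scheduling \cite{McNaughton}.
List the members as $R_1,\dots,R_n$ and put $s_j=\psi_{R_1}+\dots+\psi_{R_j}$, with $s_0=0$.
Define the fiber of $E(R_j)$ over $x$ to be the interval $[s_{j-1}(x),s_j(x))$ reduced modulo $1$.
This fiber has measure $\psi_{R_j}(x)$, because $\psi_{R_j}\leq1$.
Before reduction the intervals are disjoint subsets of $[0,N)$, so every $t\in[0,1)$ lies in at most $N$ fibers.
\end{proof}

Given a partition $\cE=\cE_1\sqcup\dots\sqcup\cE_m$, define for every $R\in\cE$ and every $i$
\[
  n_i^R=\sum_{S\in\cE_i\setminus\{R\}}\ind_{E(S)},
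  \qquad
  u_i(R)=\int_{E(R)}\frac{d\nu}{1+n_i^R}.
\]
In words, $u_i(R)$ is what $R$ would receive in the $i$-th piece if every point were shared equally among the members of that piece claiming it.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\operatorname{LocalSplit}(\cE,N,m)$}\label{algo:local}
Construct the sets $E(R)$ of Lemma \ref{lem:flow}.\;
Choose any partition $\cE=\cE_1\sqcup\dots\sqcup\cE_m$.\;
\While{there are $i$, $j$ and $R\in\cE_j$ with $u_i(R)>u_j(R)$}{
  Move $R$ from $\cE_j$ to $\cE_i$.\;
}
\KwResult{The partition $\{\cE_i\}$}
\end{algorithm}

Local improvement of this kind goes back to Lov\'asz \cite{Lovasz} for graphs, and the potential in the next proof is Rosenthal's \cite{Rosenthal}.
A variational argument that selects a single subcollection appears in \cite{ReyAntichain}.
We make no claim about the number of moves.

\begin{theorem}\label{thm:local}
For all integers $N,m\geq1$, Algorithm \ref{algo:local} terminates, and each piece it returns is $\theta\|\cE\|_{\car,N}^{-1}$-sparse, where
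\[
  \theta=\max\Bigl(\frac{m}{m+N-1},\ 1-\frac{N-1}{2m}\Bigr).
\]
\end{theorem}

\begin{proof}
Let $n_i=\sum_{S\in\cE_i}\ind_{E(S)}$ and $H(k)=1+\frac12+\dots+\frac1k$, with $H(0)=0$. Consider
\[
  \Phi=\sum_{i=1}^m\int H(n_i)\,d\nu .
\]
Moving $R$ from $\cE_j$ to $\cE_i$ changes $\Phi$ by exactly $u_i(R)-u_j(R)$.
So $\Phi$ increases strictly with each move, and the algorithm stops because there are finitely many partitions.

Take $R\in\cE_j$ in the final partition. Since $R$ does not move,
\[
  u_j(R)\geq\frac1m\sum_{i=1}^mu_i(R)=\int_{E(R)}\frac1m\sum_{i=1}^m\frac1{1+n_i^R}\,d\nu .
\]
On $E(R)$ we have $\sum_in_i^R\leq N-1$.
By Jensen's inequality the integrand is at least $m/(m+N-1)$.
It is also at least $1-(N-1)/(2m)$, because $1/(1+k)\geq1-k/2$ for every integer $k\geq0$.
Hence $u_j(R)\geq\theta\nu(E(R))$. Now put
\[
  \varphi_R(x)=\int_0^1\frac{\ind_{E(R)}(x,t)}{n_j(x,t)}\,dt ,
\]
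with the convention $0/0=0$.
This function vanishes outside $R$, its integral is $u_j(R)$, and $\sum_{R\in\cE_j}\varphi_R\leq1$.
\end{proof}

When $N=m=1$ this is the equivalence between the Carleson and sparse conditions, which we will use freely from now on.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The upper bound is Theorem \ref{thm:local} with $N=m$.
For the lower bound, take an optimal partition and any $\cF\subseteq\cE$. Then
\[
  \int h_\cF\,d\mu\leq\Split_m(\cE)\sum_{i=1}^m\mu(\sh(\cF\cap\cE_i))
  \leq\Split_m(\cE)\int\min(h_\cF,m)\,d\mu .
\]

If $\cE$ consists of $km$ copies of $[0,1)$, then $\|\cE\|_{\car,m}=\Split_m(\cE)=k$.
For the other equality, let $\cE$ consist of the $m+1$ sets
\[
  R_j=[0,m+1)\setminus[j,j+1),\qquad j=0,\dots,m .
\]
Here $h_\cE\leq m$, so $\|\cE\|_{\car,m}=1$.
In any partition into $m$ pieces, two of these sets lie in the same piece.
Each has measure $m$ and their union has measure $m+1$, so $\Split_m(\cE)\geq2m/(m+1)$.
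\end{proof}

\begin{remark}
For an infinite collection, take the suprema in our definitions over finite subcollections.
If every finite subcollection has a partition into $m$ pieces with Carleson constant at most $B$, then so does the whole collection, by compactness of $\{1,\dots,m\}^{\cE}$.
All our upper bounds for $\Split_m$ therefore hold for infinite collections too.
\end{remark}

\section{The role of the maximal function}\label{section:maximal}

The Tauberian condition enters only through the following estimate.

\begin{lemma}\label{lem:taub}
Suppose that $\cE$ satisfies \eqref{eq:taub}, and let $\Lambda=\|\cE\|_{\car}$.
If $N\geq(1-\eta)M\Lambda$, then $\|\cE\|_{\car,N}\leq(1-\eta)^{-1}$.
\end{lemma}

\begin{proof}
Given $\cF\subseteq\cE$, let $U=\{h_\cF>N\}$ and $\cG=\{R\in\cF:\mu(R\cap U)>\eta\mu(R)\}$.
The shadow of $\cG$ is contained in $\{\cM_\cE\ind_U>\eta\}$, so $\sum_{R\in\cG}\mu(R)\leq M\Lambda\mu(U)$.
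The other members of $\cF$ satisfy $\mu(R\setminus U)\geq(1-\eta)\mu(R)$. Thus
\begin{align*}
  \int\min(h_\cF,N)\,d\mu&=N\mu(U)+\sum_{R\in\cF}\mu(R\setminus U)\\
  &\geq(1-\eta)\sum_{R\in\cG}\mu(R)+(1-\eta)\sum_{R\in\cF\setminus\cG}\mu(R).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For (i), take $N=\lceil(1-\eta)M\Lambda\rceil$. Theorem \ref{thm:local} and Lemma \ref{lem:taub} give
\[
  \Split_m(\cE)\leq\frac1{1-\eta}\Bigl(1+\frac{N-1}{m}\Bigr)\leq\frac1{1-\eta}+\frac{M\Lambda}{m}.
\]

For (ii), let $\mu(U)<\infty$ and let $R_1,\dots,R_n\in\cB$ satisfy $\mu(R_j\cap U)>\eta\mu(R_j)$.
We have to bound the measure of $\Omega=\bigcup_jR_j$.
Put $D_j=R_j\setminus\bigcup_{i<j}R_i$.
Given an integer $L\geq1$, let $\cE_L$ contain
\[
  a_j=\lfloor L\mu(D_j)/\mu(R_j)\rfloor
\]
copies of $R_j$.
Assigning the function $\ind_{D_j}/a_j$ to each copy shows that $\|\cE_L\|_{\car}\leq L$.
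So $\cE_L$ is a union of at most $KL$ subcollections that are $\gamma$-sparse.

Let $\cG$ be one of them, with functions $\varphi_R$. Since $\varphi_R\leq\ind_R$,
\[
  \mu(U)\geq\sum_{R\in\cG}\int_U\varphi_R\,d\mu
  \geq\sum_{R\in\cG}\bigl(\gamma\mu(R)-\mu(R\setminus U)\bigr)
  \geq(\gamma+\eta-1)\sum_{R\in\cG}\mu(R).
\]
Adding these inequalities over the pieces, we get
\[
  L\mu(\Omega)-\sum_j\mu(R_j)\leq\sum_ja_j\mu(R_j)\leq\frac{KL}{\gamma+\eta-1}\,\mu(U).
\]
Divide by $L$ and let $L\to\infty$.
\end{proof}

\begin{remark}\label{rem:threshold}
Let $\eta_0$ be the infimum of those $\eta\in(0,1)$ for which \eqref{eq:taub} holds uniformly over all collections from $\cB$, with $\eta_0=1$ if there are none.
By Theorem \ref{thm:B}, a uniform splitting into $\mathcal{O}(\|\cE\|_{\car})$ pieces that are $\gamma$-sparse exists for every $\gamma<1-\eta_0$, and for no $\gamma>1-\eta_0$.
\end{remark}

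\section{A greedy algorithm for rectangles}\label{section:rect}

The algorithm makes sense for arbitrary sets.
It orders them by a weighted form of the smallest-last rule \cite{MB}, whose use for approximating densities is due to Charikar \cite{Charikar}.
It then fills buckets in that order, as in the proof of \cite[Theorem 4.1]{Rey}.
For $R\in\cF$ write
\[
  \deg_\cF(R)=\frac1{\mu(R)}\sum_{S\in\cF\setminus\{R\}}\mu(R\cap S).
\]

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\operatorname{GreedySplit}(\cE,m)$}\label{algo:greedy}
Set $n=\#\cE$, $\cF=\cE$, $A=0$, and $\cE_1=\dots=\cE_m=\emptyset$.\;
\For{$j=n,n-1,\dots,1$}{
  Choose $R_j\in\cF$ minimizing $\deg_\cF$.\;
  Set $A=\max(A,\deg_\cF(R_j))$ and remove $R_j$ from $\cF$.\;
}
\For{$j=1,2,\dots,n$}{
  Add $R_j$ to a bucket $\cE_i$ minimizing $\sum_{S\in\cE_i}\mu(R_j\cap S)$.\;
}
\KwResult{The number $A$ and the partition $\{\cE_i\}$}
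\end{algorithm}

\begin{lemma}\label{lem:greedy}
Every collection satisfies $\|\cE\|_{\car}\leq1+\Theta(\cE)$.
The output of Algorithm \ref{algo:greedy} satisfies
\[
  A\leq\Theta(\cE)\leq2A,\qquad\|\cE_i\|_{\car}\leq1+\frac{2A}{m}.
\]
\end{lemma}

\begin{proof}
The first claim follows from the Cauchy--Schwarz inequality:
\[
  \Bigl(\int h_\cF\,d\mu\Bigr)^2\leq\mu(\sh(\cF))\int h_\cF^2\,d\mu
  \leq\mu(\sh(\cF))\,(1+\Theta(\cE))\int h_\cF\,d\mu .
\]
Since $\sum_{R\in\cF}\mu(R)\deg_\cF(R)=P(\cF)$, the minimum of $\deg_\cF$ is at most $\Theta(\cE)$. Thus $A\leq\Theta(\cE)$.

By construction $\sum_{l<j}\mu(R_l\cap R_j)\leq A\mu(R_j)$ for every $j$.
Summing over the members of any subcollection gives $\Theta(\cE)\leq2A$.
When $R_j$ is inserted, the sum in its bucket is at most $A\mu(R_j)/m$.
The same summation then gives $\Theta(\cE_i)\leq2A/m$, and the first claim finishes the proof.
\end{proof}

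In particular, when $m\geq2A$ each set has at least half of its measure outside the earlier sets in its bucket.
The buckets are then $(P_1)$ sequences in the sense of \cite{CF}.

It remains to bound $\Theta$ from above.
For the rest of the article all sets are rectangles and $\mu$ is the Lebesgue measure.
We write $\langle g\rangle_S$ for the average of $g$ over $S$.
We will use the classical bound
\begin{equation}\label{eq:strong}
  \|\cM_\cE g\|_q\leq(2q')^d\|g\|_q,\qquad1<q<\infty,\quad q'=\frac q{q-1}.
\end{equation}
It holds because $\cM_\cE$ is dominated by a composition of $d$ one-dimensional uncentered maximal operators.
Each of these is dominated by the sum of the two one-sided Hardy--Littlewood operators, which have norm at most $q'$.

\begin{lemma}\label{lem:L2}
Suppose that $\|\cF\|_{\car}\leq\Lambda$, and that each $S\in\cF$ has a subset $C(S)$ with $|C(S)|\leq\beta|S|$.
Then $k=\sum_{S\in\cF}\ind_{C(S)}$ satisfies
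\[
  \int k^2\leq16^d\Lambda\beta^{2/3}\int h_\cF .
\]
\end{lemma}

\begin{proof}
Let $g=k^{3/2}$.
For $t>0$, the rectangles with $\langle g\rangle_S>t$ have total measure at most $\Lambda|\{\cM_\cF g>t\}|$.
Integrating in $t$ and using \eqref{eq:strong} with $q=4/3$, we obtain
\[
  \sum_S|S|\langle g\rangle_S^{4/3}\leq\Lambda\int(\cM_\cF g)^{4/3}\leq16^d\Lambda\int k^2 .
\]
By H\"older's inequality and then the Cauchy--Schwarz inequality,
\[
  \int k^2=\sum_S\int_{C(S)}k\leq\beta^{1/3}\sum_S|S|\langle g\rangle_S^{2/3}
  \leq\beta^{1/3}\Bigl(\int h_\cF\Bigr)^{1/2}\Bigl(16^d\Lambda\int k^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

When $\delta=\Lambda-1$ is small, a typical rectangle has a fraction $\mathcal{O}(\delta)$ of its measure covered by the others.
Applied to these covered parts, Lemma \ref{lem:L2} gives only $\delta^{2/3}$.
The next lemma, the main geometric step, recovers the missing power: deleting a fraction $\mathcal{O}_d(\delta^{3/2})$ of such a rectangle already makes the overlap bounded.
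The measure estimate in its proof is a variant of the Loomis--Whitney inequality \cite{LW}, and is modeled on the chain rule proof of Shearer's lemma \cite{CGFS}.

\begin{lemma}\label{lem:core}
Let $\cF$ be a collection of rectangles in $\mathbb{R}^d$ and let $O=\{h_\cF\geq2\}$.
There are sets $C(S)\subseteq S$ such that
\[
  \frac{|C(S)|}{|S|}\leq\Bigl(5^d\,\frac{|S\cap O|}{|S|}\Bigr)^{3/2}
  \qquad\text{and}\qquad
  \sum_{S\in\cF}\ind_{S\setminus C(S)}\leq32^d .
\]
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\dots,d\}$ and $x\in S$, the \emph{$I$-slice} of $S$ through $x$ is the set of $y\in S$ with $y_j=x_j$ for all $j\notin I$.
Let $A_I(S)$ be the set of $x\in S$ for which $O$ occupies at least a fraction $2^{-\#I}$ of this slice.
On $S$, the indicator of $A_I(S)$ does not depend on the variables $x_i$ with $i\in I$.
Writing $\omega=|S\cap O|/|S|$, the theorems of Fubini and Chebyshev give
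\begin{equation}\label{eq:AI}
  |A_I(S)|\leq2^{\#I}\omega|S| .
\end{equation}
Define $C(S)$ to be the set of $x\in S$ with the following property: for every probability vector $\pi=(\pi_1,\dots,\pi_d)$ there is an $I$ such that
\begin{equation}\label{eq:core}
  \pi(I):=\sum_{i\in I}\pi_i\geq\tfrac13\qquad\text{and}\qquad x\in A_I(S).
\end{equation}
Membership in $C(S)$ depends only on which of the sets $A_I(S)$ contain $x$, so $C(S)$ is measurable.

\smallskip
\emph{The measure of $C(S)$.}
After rescaling we may assume that $S$ is the unit cube, and that $\beta:=|C(S)|>0$.
Let $\rho_i(x_1,\dots,x_i)$ be the average of $\ind_{C(S)}$ over the last $d-i$ variables, so that $\rho_0=\beta$ and $\rho_d=\ind_{C(S)}$.
Put $q_i=\max(1,\rho_i/\rho_{i-1})$, with $q_i=1$ where $\rho_{i-1}=0$.
Then $q_i$ depends only on $x_1,\dots,x_i$, and
\begin{equation}\label{eq:qi}
  \int_0^1q_i\,dx_i\leq2 .
\end{equation}
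At almost every $x\in C(S)$ all the $\rho_i$ are positive, and so $\prod_iq_i(x)\geq\beta^{-1}$.
Since $q_i\geq1$, there is a probability vector $\pi$ with $\log q_i(x)=\pi_i\sum_j\log q_j(x)$ for all $i$.
For the set $I$ given by \eqref{eq:core} we have $\prod_{i\in I}q_i(x)\geq\beta^{-1/3}$.
Therefore, almost everywhere,
\[
  \beta^{-1/3}\ind_{C(S)}\leq\sum_I\ind_{A_I(S)}\prod_{i\in I}q_i .
\]
In the term indexed by $I$, integrate first in the variables $x_i$ with $i\in I$, in decreasing order of $i$.
At each step only $q_i$ depends on $x_i$, so \eqref{eq:qi} and \eqref{eq:AI} give
\[
  \beta^{2/3}\leq\sum_I2^{\#I}|A_I(S)|\leq\sum_I4^{\#I}\omega=5^d\omega .
\]

\smallskip
\emph{The overlap.}
Fix $x$, and consider the members $S\in\cF$ with $x\in S\setminus C(S)$.
For each of them there is a probability vector $\pi^S$ such that
\begin{equation}\label{eq:notcore}
  x\notin A_I(S)\quad\text{whenever}\quad\pi^S(I)\geq\tfrac13 .
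\end{equation}
Write the endpoint of the $i$-th side of $S$ that is farthest from $x_i$ as $x_i+\sigma_i^S\ell_i^S$, with $\sigma_i^S=\pm1$ and $\ell_i^S>0$, breaking ties arbitrarily.
Then $\ell_i^S$ is at least half the length of that side.
Label $S$ with the signs $\sigma_i^S$ and the integers $\kappa_i^S=\lfloor3d\pi_i^S\rfloor$, for $1\leq i\leq d$.
Since $\sum_i\kappa_i^S\leq3d$, there are at most $2^d\binom{4d}{d}\leq32^d$ labels.
It suffices to show that no label is used twice.

Suppose that two members $R$ and $S$ have the same label $(\sigma,\kappa)$, and let $I=\{i:\ell_i^S\leq\ell_i^R\}$. Then
\[
  \pi^S(I)+\pi^R(I^c)\geq\frac1{3d}\sum_{i=1}^d\kappa_i\geq\frac23 .
\]
Assume first that $\pi^S(I)\geq\frac13$.
Consider the points $y$ in the $I$-slice of $S$ through $x$ for which $y_i$ lies strictly between $x_i$ and $x_i+\sigma_i\ell_i^S$ for all $i\in I$.
They form at least a fraction $2^{-\#I}$ of the slice, and they all belong to $R\cap S\subseteq O$.
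So $x\in A_I(S)$, contradicting \eqref{eq:notcore}.
Otherwise $\pi^R(I^c)\geq\frac13$.
Since $\ell_i^R<\ell_i^S$ for $i\in I^c$, the same argument gives $x\in A_{I^c}(R)$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D} and of \eqref{eq:C}]
The first inequality in \eqref{eq:D} is part of Lemma \ref{lem:greedy}.
For the second, write $\delta=\Lambda-1$ and $\Theta=\Theta(\cE)$.
If $\delta=0$, all pairwise intersections are null and $\Theta=0$.
If $\delta\geq1$, Lemma \ref{lem:L2} with $C(S)=S$ gives $\Theta\leq16^d\Lambda\leq2\cdot16^d\delta$.
So assume that $0<\delta<1$.

Choose $\cF$ attaining the maximum in the definition of $\Theta$.
Put $h=h_\cF$, $W=\int h$ and $O=\{h\geq2\}$.
The Carleson condition gives $\int(h-1)_+=W-|\sh(\cF)|\leq\delta W$, and hence
\[
  |O|\leq\delta W,\qquad\sum_{S\in\cF}|S\cap O|=\int_Oh\leq2\delta W .
\]
Let $\cG$ consist of the $S\in\cF$ with $|S\cap O|>16\delta|S|$, and let $\cL=\cF\setminus\cG$.
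Then $\int h_\cG\leq W/8$, so by the definition of $\Theta$
\begin{equation}\label{eq:heavy}
  \int(h_\cG-1)_+^2\leq P(\cG)\leq\Theta W/8 .
\end{equation}
Apply Lemma \ref{lem:core} to $\cF$ and set $k=\sum_{S\in\cL}\ind_{C(S)}$, so that $h_\cL\leq32^d+k$.
Lemma \ref{lem:L2} applies to $\cL$ with $\beta=(16\cdot5^d\delta)^{3/2}$, and since $\Lambda<2$ it yields
\begin{equation}\label{eq:light}
  \int k^2\leq32\cdot80^d\,\delta W\leq(2\cdot32^d)^2\,\delta W .
\end{equation}

We have the pointwise bounds
\[
  h(h-1)\leq2(h-1)_+^2,\qquad(h-1)_+\leq(h_\cG-1)_++32^d\ind_O+k .
\]
Taking $L^2$ norms and using \eqref{eq:heavy} and \eqref{eq:light},
\[
  \sqrt{\Theta W/2}\leq\|(h-1)_+\|_2\leq\sqrt{\Theta W/8}+3\cdot32^d\sqrt{\delta W}.
\]
The first term on the right is half of the left-hand side.
Absorbing it gives $\Theta\leq72\cdot2^{10d}\delta$, which proves \eqref{eq:D}.

The bounds for $A$, and the estimate \eqref{eq:C} for the partition returned by Algorithm \ref{algo:greedy}, now follow from Lemma \ref{lem:greedy}.
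Finally, all the numbers $|R\cap S|$ can be computed in $\mathcal{O}(dn^2)$ operations.
If the degrees are updated after each removal, every iteration of either loop takes $\mathcal{O}(n)$ more, since at most $n$ buckets are ever needed.
\end{proof}

\section{Rectangles that are hard to break up}\label{section:examples}

We first explain why the example for Theorem \ref{thm:C}(i) cannot be made of dyadic cubes.

\begin{remark}\label{rem:cubes}
Let $\cE$ consist of distinct dyadic cubes.
Given $Q\in\cE$, let $T_k$ be the total measure of the members lying at least $k$ generations of $\cE$ below $Q$.
The Carleson condition gives $T_k\leq\Lambda(T_k-T_{k+1})$, so $T_m\leq\Lambda(1-\Lambda^{-1})^m|Q|$.
Sorting the cubes by their generation modulo $m$, as in \cite{LN}, therefore gives
$\Split_m(\cE)\leq1+\Lambda(1-\Lambda^{-1})^m$.
\end{remark}

With two parameters there are collections in which every subcollection holding a fraction $1/m$ of the mass has substantial overlap.
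We define them through digit expansions.
Rectangles that resist coloring in a purely combinatorial sense were constructed by Pach and Tardos \cite{PT}; here we also need to control measures.

\begin{proof}[Proof of Theorem \ref{thm:C}(i)]
It suffices to treat $d=2$, since we can multiply every rectangle by $[0,1)^{d-2}$.
Let $\delta=\Lambda-1$, choose a power of two $b\geq2$ with $\delta b\geq4m$, and put $n=\lfloor\delta b\rfloor+1$.
For $(x,y)\in[0,1)^2$, denote the first $n$ digits of $x$ in base $b$ by $x_1,\dots,x_n$.
Denote those of $y$ by $y_n,\dots,y_1$, in this reversed order.
We identify digits with elements of $\mathbb{Z}_b$.
For $1\leq k\leq n$ and $w\in\mathbb{Z}_b^n$ let
\[
  R_k(w)=\{(x,y):\ x_j=w_j\text{ for }j\leq k,\quad y_j=w_j\text{ for }j\geq k\}.
\]
This is a dyadic rectangle with sides $b^{-k}$ and $b^{-(n+1-k)}$.
Let $\cE$ be the collection of all of them.

For fixed $k$, the rectangles $R_k(w)$ are disjoint and their union is $\{x_k=y_k\}$.
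If $l\neq k$, exactly one of the digits $x_l$, $y_l$ is prescribed on $R_k(w)$, so a fraction $1/b$ of this rectangle lies in $\{x_l=y_l\}$.
Thus
\[
  \langle h_\cE\rangle_R=1+\frac{n-1}{b}\leq\Lambda\qquad\text{for every }R\in\cE .
\]
By Jensen's inequality the functions $\varphi_R=\ind_R/h_\cE$ make $\cE$ a $\Lambda^{-1}$-sparse collection.
Hence $\|\cE\|_{\car}\leq\Lambda$.

Now take any $\cF\subseteq\cE$, and let $f_k$ be the indicator of $\{w:R_k(w)\in\cF\}$.
Give $\mathbb{Z}_b^n$ the uniform probability measure, and put $\alpha=\sum_k\mathbb{E}f_k$. Then $\int h_\cF=\alpha/b$.
We claim that
\begin{equation}\label{eq:pairs}
  P(\cF)\geq b^{-2}(\alpha^2-2\alpha).
\end{equation}

For $k<l$, the rectangles $R_k(w)$ and $R_l(w')$ meet exactly when $w_j=w'_j$ for all $j\leq k$ and all $j\geq l$.
Their intersection then has area $b^{-(n+1+l-k)}$, and each $w$ has $b^{l-k-1}$ such partners $w'$.
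So, if $Q_{kl}$ denotes averaging over the coordinates strictly between $k$ and $l$,
\[
  \sum_{w,w'}f_k(w)f_l(w')\,|R_k(w)\cap R_l(w')|=b^{-2}\,\mathbb{E}[f_k\,Q_{kl}f_l].
\]
Given a frequency $\xi\in\mathbb{Z}_b^n$, write $k\sim_\xi l$ if $k\neq l$ and $\xi_j=0$ for all $j$ strictly between $k$ and $l$.
The operator $Q_{kl}$ is the orthogonal projection onto the frequencies with $k\sim_\xi l$.
By Parseval's identity,
\[
  b^2P(\cF)=\sum_\xi\sum_{k\sim_\xi l}\widehat f_k(\xi)\overline{\widehat f_l(\xi)} .
\]
Fix $\xi$. The indices $j$ with $\xi_j\neq0$ cut $[1,n]$ into nondegenerate closed intervals $J$ that overlap only at their endpoints.
Two different indices satisfy $k\sim_\xi l$ exactly when they lie in a common $J$, which is then unique.
Each index lies in at most two of the intervals.
The inner sum therefore equals
\[
  \sum_J\Bigl(\Bigl|\sum_{k\in J}\widehat f_k(\xi)\Bigr|^2-\sum_{k\in J}|\widehat f_k(\xi)|^2\Bigr)
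  \geq\sum_J\Bigl|\sum_{k\in J}\widehat f_k(\xi)\Bigr|^2-2\sum_{k=1}^n|\widehat f_k(\xi)|^2 .
\]
The first term on the right is non-negative, and it equals $\alpha^2$ when $\xi=0$.
Since $\sum_\xi\sum_k|\widehat f_k(\xi)|^2=\alpha$, summing over $\xi$ proves \eqref{eq:pairs}.

In a partition of $\cE$ into $m$ pieces the values of $\alpha$ add up to $n$.
So some piece $\cF$ has $\alpha\geq n/m\geq4$, and for it
\[
  \Theta(\cF)\geq\frac{\alpha-2}{b}\geq\frac{n}{2mb}\geq\frac{\delta}{2m}.
\]
By \eqref{eq:D} with $d=2$ we conclude that $\|\cF\|_{\car}\geq1+2^{-28}\delta/m$.
\end{proof}

The dependence on the dimension comes from a product example and the lower bound in Theorem \ref{thm:A}.

\begin{proof}[Proof of Theorem \ref{thm:C}(ii)]
Suppose that \eqref{eq:C} holds in $\mathbb{R}^d$ with constant $C_d$.
Taking $m=1$ shows that $C_d\geq1$, so we may assume that $d\geq4$.
Let $\cE$ consist of the $2^d$ rectangles whose sides are each $[0,1)$ or $[0,\frac12)$.
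Replacing these sides by $[\frac13,1)$ and $[0,\frac13)$ respectively gives disjoint subsets of relative measure $(2/3)^d$.
Hence $\Lambda=\|\cE\|_{\car}\leq(3/2)^d$.

On the unit cube $h_\cE(x)=\prod_i\bigl(1+\ind_{[0,1/2)}(x_i)\bigr)$, so
\[
  \int h_\cE=\Bigl(\frac32\Bigr)^d,\qquad
  \int\min(h_\cE,m)\leq\sqrt m\int\sqrt{h_\cE}=\sqrt m\,\Bigl(\frac{1+\sqrt2}2\Bigr)^d .
\]
By Theorem \ref{thm:A}, $\Split_m(\cE)\geq(r^d/m)^{1/2}$, where $r=9/(1+\sqrt2)^2>1.54$.
Since $r^d\geq4$, the integer $m=\lfloor r^d/4\rfloor$ is at least $r^d/8$.
For this $m$ we have $2\leq\Split_m(\cE)\leq1+C_d(\Lambda-1)/m$, and therefore
\[
  C_d\geq\frac m\Lambda\geq\frac18\Bigl(\frac{2r}3\Bigr)^d\geq\frac18(1.02)^d .\qedhere
\]
\end{proof}

\end{document}
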